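# Hypernetworks: tree polynomials govern generic synchrony breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The admissible maps of a network are not closed under composition. For networks with interchangeable inputs, and for hypernetworks, this has stood in the way of a general local bifurcation theory. We show that every hypernetwork has a *completion*: a finite hypernetwork on the same vertices whose admissible maps are exactly the compositions of the original ones. These maps are the smooth functions of finitely many *tree polynomials*, and they include flows and normal forms. Centre manifolds have the same structure. For generic families with cells of sufficiently high dimension, we prove that this is the only constraint on the reduced equation of any local bifurcation. We also prove that on the centre manifold the distance between any two cells is comparable to an explicit polynomial expression. This gives the order of reluctant synchrony breaking in every hypernetwork and in every codimension. Examples show that the assumption on the dimension is needed, and that completing a classical network can require hyperedges of arbitrarily high order.

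## 1. Introduction

**Summary of the main results.** The bifurcation theory of symmetric systems rests on three facts. Equivariant maps can be composed and are described by finitely many polynomials. Centre manifold reduction preserves equivariance. Finally, the reduced equation obeys no further constraint. We establish counterparts of these facts for the hypernetworks of von der Gracht, Nijholt and Rink [11], and thereby for classical networks with interchangeable inputs. More precisely, we

- construct, for every hypernetwork $\mathbf N$, a finite hypernetwork $\widehat{\mathbf N}$ with the same robust synchrony whose admissible maps are the compositions of $\mathbf N$-admissible maps (Theorem 3.2);
- show that flows, normal forms and centre manifolds of $\mathbf N$-admissible systems are $\widehat{\mathbf N}$-admissible (Corollary 3.4 and Theorem 4.1);
- prove that, at every equilibrium of a generic family, each $\widehat{\mathbf N}$-admissible perturbation of the reduced equation comes from an $\mathbf N$-admissible perturbation of the system, and determine up to a bounded factor how far any two cells separate (Theorem 5.1).

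The first two results hold for cells of any dimension. The third requires the cell dimension to exceed a number that depends on $\mathbf N$ and on the number of parameters. We show that no bound independent of $\mathbf N$ suffices. The following example indicates what a general theory has to detect.

**Example 1.1.** Fix $k\ge2$ and consider
$$
\dot x_0=G(x_0,x_1),\qquad \dot x_1=G(x_1,x_0),\qquad
\dot y_i=F\Big(y_i,\big((x_{j_1},\dots,x_{j_k})\big)_{j_1+\dots+j_k\equiv i \bmod 2}\Big),
$$
for $i=0,1$. Here $j_1,\dots,j_k\in\{0,1\}$, and $F$ is symmetric in its $2^{k-1}$ tuples. For all even $k$ these hypernetworks have the same robust synchrony spaces, sub-hypernetworks and symmetries. Now suppose that the $x$-cells lose synchrony in a generic pitchfork bifurcation. For cells of high dimension, our results give
$$|y_0-y_1|\asymp|x_0-x_1|^k,$$
where $\asymp$ means that each side is bounded by a constant times the other. The exponent comes from the identity
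$$\sum_{j_1,\dots,j_k}(-1)^{j_1+\dots+j_k}a_1(j_1)\cdots a_k(j_k)=\prod_{i=1}^k\big(a_i(0)-a_i(1)\big). \tag{1.1}$$
Thus synchrony spaces and symmetries do not determine generic bifurcations. One also needs the polynomials that the cells can form from their inputs.

**Background.** In the groupoid formalism [8], few coordinate changes preserve admissibility [9]. Rink and Sanders [18] overcame this for networks whose inputs are not interchangeable, by completing the input maps to a semigroup. In that setting, Nijholt, Rink and Sanders [15] developed centre manifold reduction and identified the reduced equations of fundamental networks. For general networks, Nijholt, Rink and Schwenker [16] showed that reduction preserves equivariance under quivers, such as those of quotients and subnetworks. This gives necessary conditions on the reduced equation. Further results concern fully inhomogeneous networks [6], the linear theory of homogeneous networks [7], and simple eigenvalues of regular networks [20]. To our knowledge, the reduced equations of a general network with interchangeable inputs had not been identified.

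Reluctant synchrony breaking, in which cells separate at unusually high order, was found numerically in [11]. It was proved in [12] for steady states of augmented hypernetworks with one-dimensional cells. It is also known that normal forms and phase reductions of pairwise systems contain higher-order terms [13, 14]. The completion is a single finite hypernetwork that accommodates the normal form at all orders.

Several of our tools are borrowed. Finite generation is proved by Noether's integrality argument. The passage to smooth maps uses theorems of Schwarz [19] and of Bierstone and Milman [2], and Corollary 3.4(ii) is an analogue of orbit space reduction [3]. The role of trees in balanced partitions is familiar in graph theory [5, 17]. Theorem 5.1 can be read as a quantitative relative of the rigid equilibrium theorem of [10].

**Structure of the article.** Section 2 fixes notation and describes admissible maps by power sums. Section 3 constructs the completion, and Section 4 treats centre manifolds. Section 5 contains the theorem on generic bifurcations. In Section 6 we compute a class of examples and show that our hypotheses are needed.

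## 2. Hypernetworks and their admissible maps

We use the definitions of [11], with two conventions. All cells have the same phase space $W=\mathbb R^d$, and every cell depends on its own state. In [11] this dependence is modelled by a self-loop.

**Definition 2.1.** A *hypernetwork* $\mathbf N$ consists of a set $V$ of $n$ vertices and a finite set of hyperedges. A hyperedge $h$ of *order* $k$ has a target $t(h)\in V$ and sources $s(h)=(s_1(h),\dots,s_k(h))\in V^k$. Vertices and hyperedges carry types, subject to two rules.

1. Hyperedges of equal type have equal order, targets of equal type, and $i$th sources of equal type for each $i$.
2. Vertices of equal type are the target of equally many hyperedges of each type.

The order of $\mathbf N$ is the largest order of a hyperedge. A *classical network* has order one.

We write $\tau(v)$ for the type of $v$. In order to discuss compositions, we let maps change the cell space.

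**Definition 2.2.** A map $f\colon W^V\to (W')^V$ is *admissible* if
$$f_v(x)=F_{\tau(v)}\big(x_v,(x_{s(h)})_{t(h)=v}\big),$$
where the hyperedges are listed by type, and each $F_\tau$ is smooth and invariant under permutations of hyperedges of equal type. It is *cellwise* if $F_\tau$ depends on $x_v$ alone. It is an *admissible function* if $W'=\mathbb R$. In an admissible *family*, the $F_\tau$ also depend smoothly on $\lambda\in\mathbb R^p$.

Composing an admissible map with a cellwise map, on either side, gives an admissible map. Spaces of smooth maps carry the topology of $C^\infty$ convergence on compact sets.

We regard $\mathbb R^V$ as an algebra under the pointwise product. Let $1_\tau\in\mathbb R^V$ be the indicator of the vertex type $\tau$. A hyperedge type $\eta$ of order $k$ defines a multilinear operation on $\mathbb R^V$ by
$$T_\eta(a_1,\dots,a_k)_v=\sum_{h\text{ of type }\eta,\ t(h)=v}\ \prod_{i=1}^k (a_i)_{s_i(h)} .$$

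A partition $P$ that refines the types is *balanced* if every $T_\eta$ preserves the algebra of vectors that are constant on the classes of $P$. Inserting indicators of classes shows that this agrees with the definition in [11]. Let $\mathrm{Syn}_P\subset W^V$ be the space of states that are constant on the classes. By [11, Theorem 4.1], it is invariant under all admissible maps exactly when $P$ is balanced.

For $x\in W^V$, let $x^j\in\mathbb R^V$ collect the $j$th coordinates of the cells. For a multi-index $\alpha$, let $x^\alpha\in \mathbb R^V$ be the corresponding monomial in $x^1,\dots,x^d$. Let $\nu$ bound the number of hyperedges that target a vertex. We denote by $\kappa$ the admissible map with components
$$x^j\qquad\text{and}\qquad T_\eta(x^{\alpha_1},\dots,x^{\alpha_k}),\quad 1\le|\alpha_1|+\dots+|\alpha_k|\le\nu .$$

**Lemma 2.3.** *The polynomial admissible functions form the algebra generated by the $1_\tau$ and the components of $\kappa$. The admissible families are the maps $G(\kappa(x),\lambda)$ with $G$ cellwise.*

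*Proof.* By Taylor expansion, a polynomial admissible function has polynomial response functions $F_\tau$. The symmetric polynomials in at most $\nu$ vectors are generated by the power sums of monomials of degree at most $\nu$ [22]. Applying this to each hyperedge type proves the first claim. The second follows from Schwarz's theorem [19]: a smooth invariant of a linear action of a finite group is a smooth function of generating polynomial invariants. ∎

**Lemma 2.4.**

1. *The admissible families form a closed subspace of the space of smooth families.*
2. *For every $s$ there is an $r$ with the following property. If admissible families converge to $g$ in $C^r$ on compact sets, then $g=G(\kappa(x),\lambda)$ near the origin, with $G$ cellwise of class $C^s$.*

*Proof.* A map $\varphi$ is *semiproper* if, for every compact set $K'$ in its target, $K'\cap\operatorname{im}\varphi$ is the image of a compact set. We use the following case of the theorem of Bierstone and Milman [2]: if $\varphi$ is a semiproper real analytic map with semialgebraic image, then the functions $G\circ\varphi$, with $G$ smooth, form a closed space.

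Take $\varphi(v,x,\lambda)=(\tau(v),\kappa_v(x),\lambda)$. This is a polynomial map between finite disjoint unions of Euclidean spaces. A bound on $\kappa_v(x)$ bounds $x_v$ and all inputs of $v$, and the remaining coordinates can be set to zero. So $\varphi$ is semiproper, and part 1 follows from Lemma 2.3.

The map $G\mapsto G\circ\varphi$ is now a surjection of Fréchet spaces, and hence open. Fix a compact neighbourhood $K'$ of the points $\varphi(v,0,0)$. There are $r$, a compact set $K$ and $c>0$ such that every admissible family of $C^r(K)$-norm less than $c$ is represented by some $G$ of $C^s(K')$-norm less than $1$.

Given admissible families $g_j\to g$, pass to a subsequence with $\|g_{j+1}-g_j\|_{C^r(K)}<2^{-j}c$. Represent these differences by maps $G_j$ of $C^s(K')$-norm less than $2^{-j}$. Summing them, and adding a representative of the first term, proves part 2. ∎

## 3. The completion of a hypernetwork

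**Definition 3.1.** A *tree tensor* of order $k\ge0$ is a multilinear map $(\mathbb R^V)^k\to\mathbb R^V$ obtained by repeated substitution from the identity, the constants $1_\tau$, the product and the operations $T_\eta$. The space $\mathcal A(W)$ of *tree polynomials* is spanned by the maps
$$W^V\to\mathbb R^V,\qquad x\mapsto T(x^{j_1},\dots,x^{j_k}),$$
where $T$ is a tree tensor.

Thus $\mathcal A(W)$ is the smallest algebra that contains the $1_\tau$ and the $x^j$ and is closed under all $T_\eta$. It is graded by degree. Substituting tree polynomials into a tree polynomial gives a tree polynomial.

**Theorem 3.2.** *For every hypernetwork $\mathbf N$ there are a number $D\geq1$ and a hypernetwork $\widehat{\mathbf N}$, obtained by adding finitely many hyperedges of order at most $D$ to $\mathbf N$, such that the following hold for every $W$.*

(i) *The algebra $\mathcal A(W)$ is generated by the $1_\tau$ and finitely many homogeneous elements $\iota=(\iota^1,\dots,\iota^M)$ with degrees between $1$ and $D$. It is the algebra of polynomial $\widehat{\mathbf N}$-admissible functions.*

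(ii) *For a map or family $g\colon W^V\to(W')^V$, the following are equivalent:*

- *$g$ is $\widehat{\mathbf N}$-admissible;*
- *$g$ is a finite composition of $\mathbf N$-admissible maps, through arbitrary cell spaces;*
- *$g=G\circ\iota$ with $G$ cellwise.*

(iii) *The hypernetworks $\mathbf N$ and $\widehat{\mathbf N}$ have the same balanced partitions.*

We call $\widehat{\mathbf N}$ a *completion* of $\mathbf N$. Write $\kappa^m$ for the $m$-fold composition of $\kappa$, with each factor defined on the appropriate cell space. Let $\mathcal A_m$ be the algebra generated by the $1_\tau$ and the components of $\kappa^m$. These algebras increase with $m$. By Lemma 2.3, each $T_\eta$ maps elements of $\mathcal A_m$ into $\mathcal A_{m+1}$. Hence their union is $\mathcal A(W)$.

**Lemma 3.3.** *There is an $m$ with $\mathcal A_m=\mathcal A(W)$.*

*Proof.* Draw an arrow from every source of a hyperedge to its target. Let $B_v$ be the ring of polynomials in $x_v$ and the states of the vertices from which a path leads to $v$. Then $\mathcal A(W)\subset B:=\bigoplus_vB_v$. Write $\mathcal A_{m,v}\subset B_v$ for the algebra of $v$-components of $\mathcal A_m$.

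Suppose that $v'$ is the $i$th source of a hyperedge of type $\eta$ with target $v$, and let $a\in\mathcal A_m$. Then $a_{v'}$ is a root of the monic polynomial
$$\prod_{h\text{ of type }\eta,\ t(h)=v}\big(Z-a_{s_i(h)}\big).$$
Its coefficients are polynomials in the power sums $T_\eta(1,\dots,a^l,\dots,1)_v$, so they lie in $\mathcal A_{m+1,v}$. Thus every element of $\mathcal A_{m,v'}$ is integral over $\mathcal A_{m+1,v}$.

Applying this along paths of length less than $n$, we see that every variable of $B_v$ is integral over $\mathcal A_{n,v}$. Hence $B$ is a finitely generated module over the finitely generated algebra $\mathcal A_n$. It is therefore Noetherian, and the chain of submodules $\mathcal A_n\subset\mathcal A_{n+1}\subset\cdots$ stabilises. ∎

*Proof of Theorem 3.2.* By Lemma 3.3, $\mathcal A(\mathbb R^n)$ is generated in degrees at most some $D\geq 1$. We claim that the same $D$ works for every $d$. For $d\le n$, set the superfluous coordinates to zero.

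For $d>n$, the group $GL_d$ acts on $\mathcal A(\mathbb R^d)$. By the Cauchy decomposition, the highest weights that occur in polynomials of $n$ vectors have at most $n$ nonzero entries. Highest weight vectors in $\mathcal A(\mathbb R^d)$ therefore involve only $x^1,\dots,x^n$, and so lie in $\mathcal A(\mathbb R^n)$. Their translates span $\mathcal A(\mathbb R^d)$. The subalgebra generated in degrees at most $D$ contains them and is $GL_d$-invariant. This proves the claim.

Every tree tensor has nonnegative integer entries. By Definition 2.1, it also preserves the vectors that are constant on types. For a tree tensor $T$ of order $k\ge1$ and types $\tau,\tau_1,\dots,\tau_k$, consider
$$(a_1,\dots,a_k)\mapsto 1_\tau\, T(1_{\tau_1}a_1,\dots,1_{\tau_k}a_k). \tag{3.1}$$
Read its entries as multiplicities of hyperedges. A vertex $v$ of type $\tau$ receives $T(1_{\tau_1},\dots,1_{\tau_k})_v$ of them, and this number does not depend on $v$. So (3.1) can be added to $\mathbf N$ as a new hyperedge type.

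Define $\widehat{\mathbf N}$ by adding finitely many tensors (3.1) that span all tree tensors of orders $1,\dots,D$. The power sums of $\widehat{\mathbf N}$ are tree polynomials. Conversely, all tree polynomials of degree at most $D$ are $\widehat{\mathbf N}$-admissible. Lemma 2.3, applied to $\widehat{\mathbf N}$, now gives (i) and the equivalence of the first and third conditions in (ii).

If $g$ is $\mathbf N$-admissible and $G$ is cellwise, then $g\circ G=G'\circ\kappa$ for some cellwise $G'$. By induction, the compositions of $\mathbf N$-admissible maps are exactly the maps $G\circ\kappa^m$. The components of $\kappa^m$ are polynomials in $\iota$ and the $1_\tau$. For large $m$, Lemma 3.3 gives the converse. This proves (ii).

Finally, a subalgebra of $\mathbb R^V$ that contains the $1_\tau$ and is preserved by the $T_\eta$ is preserved by all tree tensors. This proves (iii). ∎

The construction is effective. One stops as soon as $\mathcal A_{m+1}=\mathcal A_m$, and this can be tested by linear algebra on the generators. If no vertex receives two hyperedges of the same type, then one can take $D=1$. The added edges then come from composing input maps, as in [18].

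**Corollary 3.4.** *Let $f$ be an $\widehat{\mathbf N}$-admissible vector field.*

(i) *If $g$ is $\widehat{\mathbf N}$-admissible, then so is $Dg\cdot f$. In particular, the $\widehat{\mathbf N}$-admissible vector fields form a Lie algebra. If $f$ is complete, its time-$t$ maps are $\widehat{\mathbf N}$-admissible.*

(ii) *There are vector fields $\Gamma_\tau$ on $\mathbb R^M$ such that, along every solution, the variables $z_v=\iota_v(x)$ satisfy the uncoupled equations $\dot z_v=\Gamma_{\tau(v)}(z_v)$.*

(iii) *If $f(0)=0$, then for every $r$ an $\widehat{\mathbf N}$-admissible diffeomorphism transforms $f$ into an $\widehat{\mathbf N}$-admissible field whose $r$-jet commutes with the semisimple part of $Df(0)$.*

*Proof.* The map $Dg\cdot f$ is the limit of $(g\circ(\mathrm{id}+\varepsilon f)-g)/\varepsilon$. The time-$t$ map is the limit of the Euler iterates $(\mathrm{id}+tf/j)^j$. So (i) follows from Theorem 3.2 and Lemma 2.4. Taking $g=\iota$ gives (ii).

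For (iii), let $L=Df(0)$ have semisimple part $L_S$. The space of homogeneous $\widehat{\mathbf N}$-admissible fields of a given degree is invariant under $\operatorname{ad}_L$. It is therefore the sum of its intersection with $\ker\operatorname{ad}_{L_S}$ and its image under $\operatorname{ad}_L$. The usual normalisation thus needs only flows $\phi^t$ of $\widehat{\mathbf N}$-admissible fields. We make these fields complete by composing them with a bounded cellwise map that equals the identity near $0$. The transformed field $(D\phi^{-1}\cdot f)\circ\phi^1$ is $\widehat{\mathbf N}$-admissible by (i). ∎

Parts (i) and (ii) hold with parameters, by the same proof. We next show that all dynamics of the completion already occurs in $\mathbf N$.

**Proposition 3.5.** *For every $W$ there is a $d_1$ with the following property. For $d'\ge d_1$, every $\widehat{\mathbf N}$-admissible family $g$ of vector fields on $W^V$ is conjugate to the restriction of an $\mathbf N$-admissible family on $(\mathbb R^{d'})^V$ to an invariant manifold. At any one given equilibrium, the eigenvalues normal to this manifold can be taken to have negative real part.*

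*Proof.* Take $m$ as in Lemma 3.3, and put $K(x)=(x,\kappa(x),\dots,\kappa^m(x))\in(\mathbb R^{d_1})^V$. By Corollary 3.4, $DK\cdot g=\Gamma(K(x),\lambda)$ with $\Gamma$ cellwise. For $z=(z^{(0)},\dots,z^{(m)})$, let
$$e(z)=\big(0,\ z^{(1)}-\kappa(z^{(0)}),\ \dots,\ z^{(m)}-\kappa(z^{(m-1)})\big).$$
The field $\Gamma(z,\lambda)-\mu e(z)$ is $\mathbf N$-admissible. It leaves $\{e=0\}=\operatorname{im}K$ invariant, and $K$ conjugates $g$ to its restriction.

In the coordinates $e$, the normal linearisation is $B-\mu(I+N)$, where $N$ is strictly triangular and $B$ does not depend on $\mu$. It is stable for large $\mu$. For $d'>d_1$, add coordinates that decay linearly. ∎

## 4. Centre manifolds

Let $f(x,\lambda)$ be an $\widehat{\mathbf N}$-admissible family of vector fields with $f(0,0)=0$. For instance, $f$ may be $\mathbf N$-admissible. Let $E$ be the centre subspace of $L=D_xf(0,0)$, and let $\pi$ be the spectral projection onto $E$. Since $\pi$ is a polynomial in $L$, it is $\widehat{\mathbf N}$-admissible.

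For vertices $v,w$ of the same type, define the *tree distance*
$$\delta_{vw}(x)=|\iota_v(x)-\iota_w(x)|.$$
On bounded sets, another choice of generators changes it by a bounded factor only.

The values of all tree polynomials at $x$ form a unital subalgebra of $\mathbb R^V$ that is closed under the $T_\eta$, and so define a balanced partition. Hence $\delta_{vw}(x)=0$ exactly when $x$ lies in a robust synchrony space in which $v$ and $w$ are synchronous. The order of vanishing of $\delta_{vw}$ carries additional information.

**Theorem 4.1.** *For every $s\ge1$ there is a local centre manifold $\{X(u,\lambda):u\in E\}$, with $X(0,0)=0$ and $\pi X(u,\lambda)=u$, that has the following property. Each of the maps*
$$X,\qquad R(u,\lambda):=\pi f(X(u,\lambda),\lambda),\qquad D_uX\cdot\rho$$
*has the form $G(\iota(u),\lambda)$ near the origin, with $G$ cellwise of class $C^s$. Here $\rho$ is any $\widehat{\mathbf N}$-admissible family with values in $E$. In particular, for $v,w$ of the same type,*
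$$|X_v(u,\lambda)-X_w(u,\lambda)|\le C\,\delta_{vw}(u). \tag{4.1}$$

The equation $\dot u=R(u,\lambda)$ is the *reduced equation*. As usual, the centre manifold contains every solution that stays close to the origin for all time.

*Proof.* We follow the Lyapunov–Perron construction [21] and check that its iterates are admissible. Choose $r$ so that Lemma 2.4 holds for $\widehat{\mathbf N}$ with $r-1$ in place of $r$.

Let $\chi$ denote a compactly supported smooth map that equals the identity near $0$, and put $\chi_\varepsilon=\varepsilon\chi(\cdot/\varepsilon)$. Apply $\chi_\varepsilon$ to each cell and to $\lambda$, and set
$$g(x,\lambda)=f(\chi_\varepsilon x,\chi_\varepsilon\lambda)-L\chi_\varepsilon x .$$
This family is $\widehat{\mathbf N}$-admissible and is bounded together with all its derivatives. It satisfies $\sup\|D_xg\|=O(\varepsilon)$, and $f=Lx+g$ near the origin.

Let $\pi_-$ and $\pi_+$ be the stable and unstable projections of $L$. Let $\beta>0$ be smaller than $|\operatorname{Re}\mu|$ for all eigenvalues $\mu$ of $L$ off the imaginary axis. For $0<b<\beta$, the operator
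$$\mathcal K\varphi(t)=\int_0^te^{(t-t')L}\pi\varphi\,dt'+\int_{-\infty}^te^{(t-t')L}\pi_-\varphi\,dt'-\int_t^\infty e^{(t-t')L}\pi_+\varphi\,dt'$$
is bounded on the space $\mathcal Y_b$ of continuous curves with norm $\sup_te^{-b|t|}|\varphi(t)|$. Fix $\gamma>0$ with $(r+1)\gamma<\beta$. Take $\varepsilon$ so small that $\|\mathcal K\|\sup\|D_xg\|\le\frac12$ on each of $\mathcal Y_\gamma,\dots,\mathcal Y_{(r+1)\gamma}$.

For $u\in W^V$, define
$$\varphi_0=0,\qquad \varphi_{j+1}=e^{tL}\pi u+\mathcal K g(\varphi_j,\lambda).$$
These curves converge in $\mathcal Y_\gamma$ to the unique solution $\varphi\in\mathcal Y_\gamma$ of $\dot x=Lx+g$ with $\pi\varphi(0)=\pi u$. The map $X(u,\lambda)=\varphi(0)$, restricted to $u\in E$, parametrises a centre manifold [21].

We claim that each $\varphi_j(t)$ is a smooth $\widehat{\mathbf N}$-admissible family in $(u,\lambda)$, whose derivatives grow at most polynomially in $t$. If this holds for $\varphi_j$, then the integrals that define $\varphi_{j+1}$ converge in $C^\infty$ and again have polynomial growth. Their integrands are admissible by Theorem 3.2, because $e^{tL}$, $\pi$ and $\pi_\pm$ are polynomials in $L$. The integrals are admissible by Lemma 2.4. This proves the claim.

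For $1\le i\le r+1$, the $i$th derivative with respect to $(u,\lambda)$ satisfies
$$D^i\varphi_{j+1}=D^i(e^{tL}\pi u)+\mathcal K\big(D_xg\cdot D^i\varphi_j+Q_{ij}\big).$$
Here $Q_{ij}$ is a sum of bounded terms multiplied by lower derivatives of $\varphi_j$, of total order at most $i$. By induction on $i$, the derivatives $D^i\varphi_j$ are bounded in $\mathcal Y_{i\gamma}$, uniformly in $j$, $u$ and $\lambda$. The Arzelà–Ascoli theorem now shows that $\varphi_j(0)\to X$ in $C^r$ on compact sets.

By Theorem 3.2 and Corollary 3.4, all three maps in the statement are therefore $C^{r-1}$-limits of $\widehat{\mathbf N}$-admissible families. Lemma 2.4 gives the required form, since the power sums of $\widehat{\mathbf N}$ are polynomials in $\iota$ and the $1_\tau$. Inequality (4.1) holds because $G$ is locally Lipschitz. ∎

## 5. Generic bifurcations and reluctant synchrony breaking

We now show that Theorem 4.1 is generically sharp. We first explain how to treat equilibria that are not fully synchronous.

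The *pattern* of $x\in W^V$ is the partition in which $v$ and $w$ are equivalent if they have the same type and $x_v=x_w$. For a balanced partition $P$, let $\mathbf N_P$ be the following refinement of $\mathbf N$. Its vertex types are the classes of $P$. The type of a hyperedge consists of its old type together with the classes of its target and sources. This is a hypernetwork because $P$ is balanced. Every $\mathbf N$-admissible family is $\mathbf N_P$-admissible, and it remains so after a translation by a point of $\mathrm{Syn}_P$.

**Theorem 5.1.** *For every hypernetwork $\mathbf N$ and every $p\ge1$ there is a $d_0$ such that, for $d\ge d_0$, a residual set of $\mathbf N$-admissible $p$-parameter families $f$ of vector fields on $(\mathbb R^d)^V$ has the following properties.*

*The pattern $P$ of every equilibrium is balanced. Move the equilibrium and its parameter value to the origin, replace $\mathbf N$ by $\mathbf N_P$, and let $X$ and $R$ be as in Theorem 4.1, with $s>D$. Then the following hold near the origin, for $u\in E$.*

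(i) *There is a cellwise map $H$ of class $C^s$ with $\iota(u)=H(X(u,\lambda),\lambda)$.*

(ii) *For all $v,w$ in the same class of $P$,*
$$C^{-1}\delta_{vw}(u)\le|X_v(u,\lambda)-X_w(u,\lambda)|\le C\,\delta_{vw}(u).$$

(iii) *For every $\widehat{\mathbf N}$-admissible family $\rho$ with values in $E$, there is a cellwise family $G^\rho$ of class $C^s$ with the following property. For all $\varepsilon$, the field $f+\varepsilon G^\rho$ leaves the same manifold invariant, and its equation on this manifold is $\dot u=R+\varepsilon\rho$.*

Part (ii) expresses the separation of cells in terms of the hypernetwork and the *linear* centre subspace. It applies to all small equilibria, periodic orbits and other bounded solutions.

Part (iii) says that any term $\lambda^\alpha\,\pi\big(T(u^{j_1},\dots,u^{j_k})\otimes c\big)$, with $T$ a tree tensor and $c\in W$, can be added to the reduced equation by perturbing only the internal dynamics of the cells. By Theorem 4.1, no other terms occur in its Taylor expansion. Different classes of $P$ of the same type have different states, so $G^\rho$ is locally cellwise for the original hypernetwork as well.

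The proof has three steps. We bound the dimension of $E$ independently of $d$. We then count dimensions to show that invariant manifolds of bounded dimension are generically *saturated*. Finally, we deduce (i)–(iii) from saturation.

**Lemma 5.2.** *The linear admissible maps with at least $m$ eigenvalues on the imaginary axis, counted with multiplicity, lie in an algebraic set of codimension at least $m/(2n)$.*

*Proof.* Complexify the space of linear admissible maps, and let $\chi_L$ be the characteristic polynomial of $L$. The maps in question lie in the algebraic cone
$$Z=\{L:\deg\gcd(\chi_L(z),\chi_L(-z))\ge m\}.$$
Let $\Delta\cong\mathbb C^d$ consist of the maps that act on every cell by $\operatorname{diag}(t_1,\dots,t_d)$. Each index $i$ contributes the eigenvalue $t_i$ exactly $n$ times. At a point of $Z\cap\Delta$, at least $m/n$ indices $i$ therefore satisfy an equation $t_i+t_{i'}=0$, possibly with $i'=i$.

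Each equation involves at most two indices, so $Z\cap\Delta$ has codimension at least $m/(2n)$ in $\Delta$. Every irreducible component of $Z$ is a cone and thus meets $\Delta$. By the affine dimension theorem, its codimension is at least $m/(2n)$. The same bound then holds for its real points. ∎

Let $\mathfrak a$ be the space of polynomial $\mathbf N$-admissible functions of degree at most $D$ without constant term. Then $\mathfrak a^d$ is the space of $D$-jets of admissible vector fields that vanish at $0$. Let $\mathfrak j$ be the space of $D$-jets at $0$ of functions on $\mathbb R^\ell$ that vanish at $0$, and put $J=\dim\mathfrak j$.

An element $Y=(Y^1,\dots,Y^d)\in(\mathfrak j^V)^d$ is the jet of a map $\mathbb R^\ell\to W^V$. We call it *invariant* for $f\in\mathfrak a^d$ if
$$f\circ Y=DY\cdot S\quad\text{as $D$-jets, for some } S\in\mathfrak j^\ell. \tag{5.1}$$
Consider the subspaces
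$$U(Y)=\operatorname{span}\{1_\tau Y^j\}\ \subset\ U^+(Y)=\{a\circ Y:a\in\mathfrak a\}\ \subset\ \mathfrak j^V .$$
We call $Y$ *saturated* if $U(Y)=U^+(Y)$.

**Lemma 5.3.** *If $Y$ is saturated, then $a\circ Y\in U(Y)$ for every tree polynomial $a$ without constant term.*

*Proof.* Let $\widehat U=U(Y)\oplus\operatorname{span}\{1_\tau\}$. A product of elements of $\widehat U$, or the value of some $T_\eta$ on them, has the form $b\circ Y$ for a polynomial $\mathbf N$-admissible function $b$. The terms of $b$ of degree greater than $D$ contribute nothing to the jet. Its constant term is a combination of the $1_\tau$. So $b\circ Y\in\widehat U$ by saturation.

Thus $\widehat U$ is closed under products and under the $T_\eta$, and it contains $a\circ Y$ for every tree polynomial $a$. The elements of $\widehat U$ that vanish at $0$ form $U(Y)$. ∎

**Lemma 5.4.** *The jets $f\in\mathfrak a^d$ that have an unsaturated invariant jet form a semialgebraic set of codimension at least $d-(nJ)^2-\ell J$.*

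*Proof.* Consider the semialgebraic set of triples $(f,Y,S)$ that satisfy (5.1) with $Y$ unsaturated. Let $n_\tau$ be the number of vertices of type $\tau$. Then $1_\tau Y$ is a $d\times n_\tau J$ matrix. Fix its rank $q_\tau$ for each $\tau$, so that $\dim U(Y)=q:=\sum_\tau q_\tau$. The jets $Y$ with these ranks form a set of dimension at most
$$\sum_\tau q_\tau(d+n_\tau J)\le dq+(nJ)^2 .$$
The jet $S$ contributes $\ell J$ further dimensions.

For fixed $(Y,S)$, equation (5.1) is an affine condition on $f$. The linear map $f\mapsto f\circ Y$ has image $U^+(Y)^d$, of dimension at least $d(q+1)$. So the solutions $f$, if there are any, have codimension at least $d(q+1)$. The triples therefore form a set of dimension at most
$$\dim\mathfrak a^d-d+(nJ)^2+\ell J.$$
Projection to $f$ does not increase dimension. ∎

*Proof of Theorem 5.1, genericity.* Let $D_*$ be the largest of the numbers $D$ of the hypernetworks $\mathbf N_P$, and put
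$$J_*=\binom{2np+D_*}{D_*},\qquad d_0=p+1+(nJ_*)^2+2npJ_* .$$
Let $d\ge d_0$. For balanced $P$, consider the jets in the space $\mathfrak a^d$ of $\mathbf N_P$ that have centre dimension greater than $2np$, or an unsaturated invariant jet with $\ell\le2np$. Let $\Sigma_P$ be the closure of this set. By Lemmas 5.2 and 5.4, it is semialgebraic of codimension greater than $p$.

For each partition $P$ that refines the types, cover the set of points $(x,\lambda)$ with pattern exactly $P$ by countably many compact subsets $K$. Take them so small that different classes of the same type take their states in disjoint compact sets. There are then cellwise functions $\psi_c$ that equal the indicators of the classes $c$ near $K$. For each $K$ we impose an open and dense condition.

Suppose that $P$ is not balanced. We require that $f$ has no zero in $K$, which is an open condition. Some function $a=T_\eta(\psi_{c_1},\dots,\psi_{c_k})$ is independent of $x$ near $K$ and takes different values at two equivalent vertices. Combinations of $a$ and the $\psi_c$ with coefficients in $\mathbb R^d$ give a space of admissible perturbations that are constant near $K$. Their values fill a space of dimension $d(|P|+1)$. The set $K$ lies in a manifold of the smaller dimension $d|P|+p$. So almost every such perturbation of $f$ has no zero in $K$.

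Suppose that $P$ is balanced. We require that at no zero $(x_0,\lambda_0)\in K$ of $f$ does the $D$-jet of $f(x_0+\cdot\,,\lambda_0)$ lie in $\Sigma_P$. This condition is again open. Let $\mathcal P=\mathrm{Syn}_P\oplus\mathfrak a^d$ be the space of polynomial $\mathbf N_P$-admissible fields of degree at most $D$. Replacing indicators by the $\psi_c$ realises its elements near $K$ as $\mathbf N$-admissible fields.

If $f+g$ violates the condition for some $g\in\mathcal P$, then
$$g(x_0+\cdot)=\sigma-j^Df(x_0+\cdot\,,\lambda_0)\qquad\text{for some }(x_0,\lambda_0)\in K,\ \sigma\in\Sigma_P,$$
where $j^D$ denotes the $D$-jet at $0$. These $g$ lie in a smooth image of $K\times\Sigma_P$. Since $d|P|+p+\dim\Sigma_P<\dim\mathcal P$, they form a null set. So the condition is dense.

The intersection of these countably many open dense sets is residual. It is dense because the admissible families form a Fréchet space, by Lemma 2.4. ∎

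*Proof of Theorem 5.1, (i)–(iii).* Let $f$ belong to this residual set. Consider an equilibrium, normalised as in the statement. Then $\ell=\dim E\le2np$. The identity $f(X,\lambda)=D_uX\cdot R$ shows that the $D$-jet of $X(\cdot,0)$ on $E$ is invariant. It is therefore saturated.

Fix a type $\tau$, and restrict tree polynomials to the pairs $(v,u)$ with $\tau(v)=\tau$ and $u\in E$. Let $\zeta$ be a minimal sublist of $\iota$ that, together with the constants, generates the restricted algebra. By Theorem 4.1,
$$X_v(u,\lambda)=G(\zeta_v(u),\lambda)$$
for all $v$ of type $\tau$, with $G$ of class $C^s$.

The components of $\zeta\circ\pi$ are tree polynomials without constant term, and $\pi X(u,0)=u$. Lemma 5.3 thus provides a matrix $A$, independent of $v$, such that
$$\zeta_v(u)=A\,X_v(u,0)+O(|u|^{D+1}).$$
Put $\Theta=A\,G$. Then $\Theta(0,0)=0$ and $\Theta(\zeta_v(u),0)=\zeta_v(u)+O(|u|^{D+1})$.

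We claim that $B:=D_z\Theta(0,0)$ is the identity. Since $s>D$, we can write $\Theta(z,0)=Bz+Q(z)+O(|z|^{D+1})$, where $Q$ is a polynomial without constant or linear terms. The polynomial $(B-I)\zeta+Q(\zeta)$ then has no terms of degree at most $D$.

Take its homogeneous part of degree $k\le D$. This expresses a linear combination of the generators of degree $k$ as a polynomial in generators of lower degree. By the minimality of $\zeta$, all coefficients of this combination vanish. Every generator has degree at most $D$, so $B=I$.

By the inverse function theorem, $\Theta_\lambda=\Theta(\cdot,\lambda)$ is locally invertible. We obtain the exact identity
$$\zeta_v(u)=\Theta_\lambda^{-1}\big(A\,X_v(u,\lambda)\big).$$
The other components of $\iota_v(u)$ are polynomials in $\zeta_v(u)$. This proves (i). The lower bound in (ii) follows because $H$ is locally Lipschitz, and the upper bound is (4.1).

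For (iii), Theorem 4.1 gives $D_uX\cdot\rho=G'(\iota(u),\lambda)$ with $G'$ cellwise. Define $G^\rho(x,\lambda)=G'(H(x,\lambda),\lambda)$. By (i),
$$(f+\varepsilon G^\rho)(X,\lambda)=D_uX\cdot(R+\varepsilon\rho),$$
which is the assertion. ∎

For equivalent vertices $v,w$, let $m_{vw}$ be the least degree of a homogeneous tree polynomial $a$ for which $a_v-a_w$ does not vanish on $E$. Put $m_{vw}=\infty$ if there is none. This number is the order of reluctance.

**Corollary 5.5.** *In the situation of Theorem 5.1, one of the following holds.*

- *We have $m_{vw}=\infty$, and the cells $v,w$ are synchronous on the centre manifold.*
- *We have $m_{vw}\le D$ and $\max_{|u|=\varepsilon}|X_v-X_w|\asymp\varepsilon^{m_{vw}}$. If $\dim E=1$, then $|X_v-X_w|\asymp|u|^{m_{vw}}$.*

*Proof.* If all generators of degree less than $m$ agree at $v$ and $w$ on $E$, then so do all tree polynomials of degree less than $m$. So $m_{vw}$ is the least degree of a generator that distinguishes $v$ from $w$ on $E$. Now apply Theorem 5.1(ii) and the homogeneity of the generators. ∎

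In Example 1.1 the critical eigenvector has the form $(c,-c,0,0)$. By (1.1), the two $y$-cells are distinguished only when all $k$ arguments have positive degree. Taking linear arguments gives the exponent $k$.

## 6. A class of examples

We recall the augmented hypernetworks of [11]. The *core* is a hypernetwork with vertices $v_0,\dots,v_k$ of one type, where $k\ge2$. One adds two vertices $w_0,w_1$ of a new type. For every permutation $\sigma$ of $\{0,\dots,k\}$, one adds a hyperedge with sources $(v_{\sigma(1)},\dots,v_{\sigma(k)})$. It targets $w_0$ if $\sigma$ is even and $w_1$ if $\sigma$ is odd. These hyperedges share one type, whose operation $T$ satisfies
$$T(a_1,\dots,a_k)_{w_0}-T(a_1,\dots,a_k)_{w_1}=\det(1,a_1,\dots,a_k). \tag{6.1}$$
The columns of the determinant are restricted to the core.

Consider a synchronous equilibrium with $E=\mathbb R\xi$, where the zero eigenvalue comes from the core. Linear admissible maps give the same input to $w_0$ and $w_1$, so $\xi_{w_0}=\xi_{w_1}$. Let $F_j\subset\mathbb R^{k+1}$ be spanned by the core parts of the vectors $a(\xi)$, where $a$ runs over the tree polynomials of degree at most $j$.

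**Proposition 6.1.** *The order of reluctance is*
$$m_{w_0w_1}=\sum_{j\ge0}\,(k+1-\dim F_j).$$

*Proof.* On $\{w_0,w_1\}$, the tree polynomials are generated by constants, the coordinates of these cells, and the functions $T(a_1,\dots,a_k)$ with homogeneous tree polynomials $a_i$. By (6.1), $m_{w_0w_1}$ is the least value of $\sum_i\deg a_i$ for which $1,a_1(\xi),\dots,a_k(\xi)$ is a basis of $\mathbb R^{k+1}$.

In such a basis, at least $k+1-\dim F_j$ of the $a_i$ have degree greater than $j$. Equality holds for all $j$ in a basis adapted to the flag $(F_j)$. If no such basis exists, both sides are infinite. ∎

**Example 6.2.** The running example of [11] has $k=2$ and the core
$$\dot x_0=G(x_0,x_0,x_0),\qquad \dot x_1=G(x_1,x_1,x_0),\qquad \dot x_2=G(x_2,x_1,x_2).$$
In the bifurcation studied there, the core part of $\xi$ is $(0,a,b)$, generically with $a,b\ne0$. The two edge types map it to $(0,a,a)$ and $(0,0,b)$. Hence $F_1=\mathbb R^3$ and $m_{w_0w_1}=2$.

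For cells of high dimension, $w_0$ and $w_1$ therefore separate quadratically in the amplitude. The cubic separation found for scalar cells in [11, 12] is an effect of low dimension. The next result shows that such effects persist up to any given dimension.

**Proposition 6.3.** *For every $k\ge2$ there is a hypernetwork for which, whenever $d<k$, the lower bound in Theorem 5.1(ii) fails on a nonempty open set of one-parameter families.*

*Proof.* Give the core one edge type for each map $\phi$ from $\{0,\dots,k\}$ to itself, with edges $v_{\phi(i)}\to v_i$. The adjacency matrices span all matrices with constant row sums. Thus every linear map of the core that preserves full synchrony is admissible.

It follows that, for an open set of families, a simple real eigenvalue of the core crosses zero transversally along a synchronous branch, with a non-synchronous eigenvector and no other critical eigenvalues. A branch of equilibria with $u\ne0$ then bifurcates [4]. We have $F_1=\mathbb R^{k+1}$, so $\delta_{w_0w_1}(u)\asymp|u|^k$.

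By the implicit function theorem, the equilibrium states of $w_0$ and $w_1$ are given by the same symmetric function of their inputs. Their difference is therefore a smooth function of $\lambda$ and the core states, and it is alternating in the latter.

A nonzero alternating polynomial in $k+1$ points of $\mathbb R^d$ contains a product of $k+1$ distinct monomials, one in each point. Its degree is thus at least $k$, and greater than $k$ if $d<k$. By (4.1), the core lies within $O(|u|)$ of a synchronous state. Taylor expansion at that state shows that the difference is $O(|u|^{k+1})$. ∎

Finally, we turn an augmented hypernetwork with a classical core into a classical network, as in the incidence construction of [1]. Replace the hyperedge of $\sigma$ by a *relay* cell. This cell receives edges of $k$ distinct types from $v_{\sigma(1)},\dots,v_{\sigma(k)}$, and sends one edge to the former target. All relay cells have one new type, and so do all edges that leave them.

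The $\xi$-component of a relay cell is a fixed linear function of the components at its inputs. So the value at $\xi$ of a homogeneous tree polynomial, at the relay cell of $\sigma$, is a combination of products $\prod_ia_i(\xi)_{v_{\sigma(i)}}$ of the same total degree. The coefficients do not depend on $\sigma$, and all such products occur. Hence Proposition 6.1 holds unchanged, and classical networks exhibit generic reluctance of arbitrarily high order. In these networks the higher-order structure appears in the completion.

**Proposition 6.4.** *Let $\mathbf N$ be the relay network of a core without edges. Suppose that the admissible maps of a hypernetwork $\mathbf N'$ on the same vertices are, for all cell spaces, the compositions of $\mathbf N$-admissible maps. Then $\mathbf N'$ has order at least $k$.*

*Proof.* Let $Z\subset\mathbb R^V$ be the algebra of vectors that are constant on the relay cells and constant on $\{w_0,w_1\}$. Permutations of the core extend to symmetries of $\mathbf N$, and the odd ones exchange $w_0$ and $w_1$. So for a tree polynomial $a$, the restriction of $a_{w_0}-a_{w_1}$ to $Z^d$ is alternating in the core states. It vanishes if $\deg a<k$.

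By Theorem 3.2, every polynomial $\mathbf N'$-admissible function is a tree polynomial of $\mathbf N$. The case of degree zero shows that $w_0$ and $w_1$ have the same type in $\mathbf N'$.

Suppose that $\mathbf N'$ has order less than $k$. Each of its operations $T'$, of order $j<k$, gives a tree polynomial $T'(x^1,\dots,x^j)$ of degree $j$. Hence $T'$ takes equal values at $w_0$ and $w_1$ on arguments from $Z$. Since $Z$ is an algebra, all power sums of $\mathbf N'$ agree at $w_0$ and $w_1$ on $Z^d$. By Lemma 2.3, so do all $\mathbf N'$-admissible functions.

However, the function $T(x^1,\dots,x^k)$ of (6.1) is a composition of two $\mathbf N$-admissible maps, and it distinguishes $w_0$ from $w_1$ on $Z^k$. This is a contradiction. ∎

Thus classical networks cannot in general be completed within the class of classical networks, nor within hypernetworks of any fixed order.
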